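\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Actions of compact and amenable groups on subfactors]{Classification of actions of compact groups and amenable groups on amenable subfactors}
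\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the actions of any second countable compact group on any amenable finite index inclusion of AFD factors of type $\mathrm{II}_1$, both up to stable conjugacy and up to conjugacy. The main invariant consists of the relative commutants $N'\cap(M_k\rtimes G)$ along the Jones tower. The same invariant classifies the actions of every amenable second countable locally compact group up to cocycle conjugacy, after tensoring with the trivial action on the AFD factor of type $\mathrm{II}_1$. No outerness is assumed.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to classify all actions of compact groups on amenable subfactors of type $\mathrm{II}_1$ (Theorems \ref{compact} and \ref{conjugacy}). We deduce this from a classification theorem for amenable locally compact groups (Theorem \ref{classify}).

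For the AFD (approximately finite dimensional) factor $R$ of type $\mathrm{II}_1$, the subject began with Connes' work on single automorphisms and Ocneanu's theorem on discrete amenable groups \cite{O}. Compact abelian groups were treated by Jones--Takesaki \cite{JT}, and by Kawahigashi--Takesaki \cite{KT} on factors of type III. For nonabelian compact groups, the minimal action on $R$ is unique (see Masuda--Tomatsu \cite{MT}). Recently Nishihara \cite{N} proved the uniqueness of strictly outer actions on $R$ for amenable groups with a compact open subgroup, and Houdayer--Marrakchi \cite{HM} classified the flows on $R$ with full Connes spectrum.

For subfactors, Popa classified amenable inclusions by their standard invariants \cite{P,P3}. He also classified strongly outer actions of discrete amenable groups on strongly amenable inclusions \cite{P2}, by the invariant of Loi \cite{L}. Actions which are not strongly outer were classified under further assumptions on the subfactor by Kawahigashi \cite{K} and Masuda \cite{M}. Tomatsu \cite{To} gave a common framework for free actions of amenable tensor categories. The work closest to ours is that of Shimada \cite{S}, who classified actions of compact \emph{abelian} groups on subfactors with index \emph{less than $4$}, up to stable conjugacy. His proof passes to the dual group and uses the list of subfactors with index less than $4$.

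Our main theorem removes both restrictions. To an action of $G$ on $M\supset N$ we attach the algebras
\[ N'\cap(M_k\rtimes G)\supset M'\cap (M_k\rtimes G),\qquad k\geq0, \]
together with the Jones projections, the action of $G$ and the dual coaction. We call this system the equivariant standard invariant. Theorem \ref{compact} says that two actions of a compact group on amenable subfactors are stably conjugate exactly when these invariants are isomorphic and the crossed products are both of type I or both of type II. This covers every subfactor of $R$ with finite depth. The theorem holds more generally for amenable groups with a compact open subgroup. For an arbitrary amenable locally compact group, Theorem \ref{classify} says that $\alpha\otimes\id_R$ and $\beta\otimes\id_R$ are cocycle conjugate exactly when the invariants are isomorphic. One case is not settled here: if $G$ has no compact open subgroup, the actions which do not absorb $\id_R$ are classified only after tensoring with $\id_R$.

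The proof uses neither a dual group nor model actions. An isomorphism of the invariants places the two actions inside one inclusion $\cM\supset\cN$, an equivariant version of Popa's standard representation \cite{P}. Almost invariant states on $\cM$ then give almost multiplicative completely positive maps in both directions, and an intertwining argument of Elliott's type gives an isomorphism. The passage from completely positive maps to isomorphisms follows the spirit of Haagerup \cite{H1,H2}, and the passage from states to projections is due to Connes \cite{C}. Equivariant bimodules, which appear in Lemma \ref{theta}, are also a tool in \cite{HM}. Crossed products of type I need a separate argument, which rests on the Connes--Feldman--Weiss theorem \cite{CFW}. The use of hyperfinite equivalence relations for compact group actions goes back to \cite{JT}.

Section 2 collects the facts which we use. In Section 3 we define the invariant and construct the common representation. Section 4 treats amenable locally compact groups, and Section 5 treats compact groups. Section 6 contains examples.

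\section{Preliminaries}
Throughout, $G$ is an amenable second countable locally compact group. We write $\tau$ for tracial states, $\Tr$ for their tensor products with the usual trace of $B(\cK)$, and $E_B$ for the trace preserving expectation onto $B$.

\subsection{Amenable subfactors}
Let $M\supset N$ be an inclusion of AFD factors of type $\mathrm{II}_1$ with finite index. We allow $M=N$. Let $N=M_{-1}\subset M=M_0\subset M_1\subset\cdots$ be the Jones tower, with Jones projections $e_k\in M_k$, $k\geq 1$. The basic construction of $M_k\supset N$ is $M_{2k+1}$, and its Jones projection $\hat e_k$ is a scalar multiple of a word in the $e_i$ \cite{PP}.

A \emph{representation} of $M\supset N$ is an inclusion $\cM\supset\cN$ with a faithful normal expectation $\cE$ such that $M\subset\cM$, $N\subset\cN$, $\cE|_M=E_N$ and $\cM=\operatorname{span}M\cN$. It is \emph{smooth} if every $N'\cap M_k$ commutes with $\cN$ in the Jones tower of $\cM\supset\cN$.

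\begin{defi}[Popa \cite{P,P3}]
The inclusion $M\supset N$ is amenable if every smooth representation has a state $\omega$ on $\cM$, not necessarily normal, with $\omega\circ\cE=\omega$ and with $M$ in its centralizer.
\end{defi}

For extremal AFD subfactors, this holds exactly when the index is the square of the norm of the principal graph. Finite depth AFD subfactors and strongly amenable subfactors are amenable. From now on, $M\supset N$ and $\tilde M\supset\tilde N$ are amenable. Extremality is not assumed.

\subsection{Actions and crossed products}
An action $\alpha$ on $M\supset N$ is a continuous action of $G$ on $M$ which preserves $N$. It extends to the tower by $\alpha_g(e_k)=e_k$. Cocycles take values in $N$, and conjugacies are isomorphisms of inclusions. As in \cite{JT,S}, actions $\alpha$ and $\beta$ are \emph{stably conjugate} if $\alpha\otimes\Ad\rho$ and $\beta\otimes\Ad\rho$ are conjugate, where $\rho$ is the right regular representation. Cocycle conjugacy implies stable conjugacy. Stable conjugacy implies that $\alpha\otimes\id_{B(L^2G)}$ and $\beta\otimes\id_{B(L^2G)}$ are cocycle conjugate.

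Put $Q_k=M_k\rtimes_\alpha G$, with implementing unitaries $\lambda_g$. The dual coaction is $\Delta(a\lambda_g)=a\lambda_g\otimes\ell_g$, where $\ell$ is the left regular representation. In any crossed product, an element $a\lambda_g$ is called \emph{homogeneous of degree $g$}, and we put $\|a\lambda_g\|_2=\|a\|_2$. Bounded sets of homogeneous elements are topologized by the strong topology in $a$ and the topology of $G$ in $g$. A \emph{block} is a set $\{u\lambda_g\mid u\in F,\ g\in\Omega\}$ with $F\subset\cU(M)$ finite and $\Omega\subset G$ compact.

\subsection{Analytic tools}
For a normal state $\varphi$, put $x\varphi x^*=\varphi(x^*\cdot x)$ and $\|x\|_\varphi=\varphi(x^*x)^{1/2}$, and let $\varphi^{1/2}$ be its vector in the standard form. The Powers--St\o rmer inequality says that $\|\varphi^{1/2}-\psi^{1/2}\|^2\leq\|\varphi-\psi\|$. Let $\chi_s$ be the indicator function of $(s,\infty)$. For positive $h,k$ of trace one in a semifinite algebra, Connes' inequality \cite[Section 1.2]{C} gives
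\begin{equation}\label{connes}
\int_0^\infty\|\chi_s(h)-\chi_s(k)\|_2^2\,ds\leq 2\|h^{1/2}-k^{1/2}\|_2\leq2\|h-k\|_1^{1/2}.
\end{equation}
Also, $\|f(x)-f(y)\|_2\leq c\|x-y\|_2$ for self-adjoint $x,y$ and a $c$-Lipschitz function $f$.

\begin{theo}[Haagerup {\cite[Theorem 2.3]{H2}}]\label{haagerup}
For every $r$ and $\eps>0$ there is $\delta>0$ with the following property. Let $\xi_1,\dots,\xi_r,\eta_1,\dots,\eta_r$ be unit vectors in a normal Hilbert bimodule over a von Neumann algebra $B$. Suppose that $a_j\in B$ satisfy $\sum_j a_j^*a_j=\sum_j a_ja_j^*=1$ and $\sum_j\|a_j\xi_i-\eta_ia_j\|^2<\delta$ for all $i$. Then some $u\in\cU(B)$ satisfies $\|u\xi_i-\eta_iu\|<\eps$ for all $i$.
\end{theo}

The next lemma is a form of Araki's martingale theorem for modular conjugations.

\begin{lemm}\label{martingale}
Let $B_n$ be increasing unital von Neumann subalgebras which generate $B$. For a faithful normal state $\varphi$ on $B$, with restrictions $\varphi_n$, define isometries $I_n^\varphi,Y_n^\varphi:L^2(B_n)\to L^2(B)$ by
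\[ I_n^\varphi(x\varphi_n^{1/2})=x\varphi^{1/2},\qquad Y_n^\varphi(\varphi_n^{1/2}x)=\varphi^{1/2}x. \]
Then $I_n^\psi(Y_n^\varphi)^*\to1$ strongly for all faithful normal states $\varphi,\psi$.
\end{lemm}
\begin{proof}
Passing to $\Mat_2(B)$ with the state $(\psi\oplus\varphi)/2$ and looking at the $(2,1)$ entry, we may assume that $\psi=\varphi$. Let $J\nabla^{1/2}$ be the Tomita operator of $\varphi$. Let $J_n\nabla_n^{1/2}$ be that of $\varphi_n$, transported by $I_n^\varphi$. Put $r=(1+\nabla)^{-1}$ and $r_n=(1+\nabla_n)^{-1}$, and extend $r_n$ and $J_n$ by zero.

By Kaplansky's theorem, the graphs of the $J_n\nabla_n^{1/2}$ increase to a dense subspace of the graph of $J\nabla^{1/2}$. Projecting $(\zeta,0)$ onto these graphs, we get
\[ r_n\to r,\qquad J_n(r_n-r_n^2)^{1/2}\to J(r-r^2)^{1/2} \]
strongly. Since $(r-r^2)^{1/2}$ has dense range, $J_n\to J$ strongly. Finally, $I_n^\varphi(Y_n^\varphi)^*=J_nJ$.
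\end{proof}

\section{Invariants for actions}
Let $\alpha$ act on $M\supset N$ and let $\beta$ act on $\tilde M\supset\tilde N$. Objects attached to $\beta$ carry a tilde.

\subsection{The equivariant standard invariant}
Put $D_k=N'\cap Q_k$. This algebra contains $e_1,\dots,e_k$ and is preserved by $\Ad\lambda_g$, and $\Delta(D_k)\subset D_k\otimes\ell(G)''$.

\begin{defi}
The equivariant standard invariant $\cG(\alpha)$ is the tower $(D_k\supset M'\cap Q_k)_{k\geq0}$, together with the Jones projections, $\Ad\lambda$ and $\Delta$. An isomorphism $\cG(\alpha)\to\cG(\beta)$ is a $*$-isomorphism $\sigma:\bigcup_kD_k\to\bigcup_k\tilde D_k$ such that
\begin{gather*}
\sigma(D_k)=\tilde D_k,\qquad \sigma(M'\cap Q_k)=\tilde M'\cap\tilde Q_k,\qquad \sigma(e_k)=\tilde e_k,\\
\sigma\circ\Ad\lambda_g=\Ad\tilde\lambda_g\circ\sigma,\qquad(\sigma\otimes\id)\circ\Delta=\tilde\Delta\circ\sigma.
\end{gather*}
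\end{defi}

Such a $\sigma$ maps $D_{-1}=D_0\cap\{e_1\}'$ onto $\tilde D_{-1}$. Perturbing $\alpha$ by a cocycle $w$ replaces $\lambda_g$ by $w_g\lambda_g$. This changes neither $\Delta$ nor the action on $D_k$, because $w_g\in N$. Tensoring with the trivial action on a factor does not change the invariant either. Hence $\cG(\alpha)$ is an invariant of cocycle conjugacy and of stable conjugacy, and $\cG(\alpha\otimes\id_R)=\cG(\alpha)$.

\subsection{Covariant representations}\label{covariant}
For odd $j\geq-1$, the map $x\mapsto xe_{j+2}$ identifies $M_j$ with a corner of $M_{j+2}$. Let $L$ be the inductive limit. It is a semifinite AFD factor, with projections $f_j\nearrow1$ and isomorphisms $\iota_j:M_j\to f_jLf_j$. Each $M_k$ embeds normally and unitally in $L$ by $x\mapsto\lim_j\iota_j(x)$. With this embedding,
\[ f_j\in M_j'\cap L,\qquad f_jLf_j=M_jf_j,\qquad f_j=e_{j+2}f_{j+2}=e_{j+2}e_{j+4}e_{j+6}\cdots. \]
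The action $\alpha$ extends to $L$ and fixes each $f_j$.

Let $L$ act normally on a separable Hilbert space $\cH$, with a continuous unitary representation $U$ of $G$ which implements $\alpha$. Let $S$ be a von Neumann algebra commuting with $L$ and $U_G$. Put
\[ \cM_k=M_k\vee S,\qquad\cN=\cM_{-1},\qquad\cM=\cM_0. \]
A homogeneous element $a\lambda_g$ acts on $\cH$ as $aU_g$.

\begin{lemm}\label{smooth}
The formula $e_{k+1}xe_{k+1}=\cE_k(x)e_{k+1}$ defines faithful normal expectations $\cE_k:\cM_k\to\cM_{k-1}$. The inclusion $\cM\supset\cN$ is a smooth representation of $M\supset N$, with Jones tower $(\cM_k)$.
\end{lemm}
\begin{proof}
The projections $e_{k+1},e_{k+2},\dots$ commute with $\cM_{k-1}$ and are mutually equivalent in the algebra they generate. Since $f_j\leq e_{j+2}$ and $f_j\nearrow1$, the map $x\mapsto xe_{k+1}$ is injective on $\cM_{k-1}$. So $\cE_k$ is well defined and normal, and $\cE_k(as)=E_{M_{k-1}}(a)s$ for $a\in M_k$, $s\in S$.

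Let $(m_i)$ be a Pimsner--Popa basis of $M_k$ over $M_{k-1}$. By normality, $x=\sum_i m_i\cE_k(m_i^*x)$ for all $x\in\cM_k$. This gives faithfulness and the spanning condition. Together with $\sum_i m_ie_{k+1}m_i^*=1$, it identifies $\cM_{k+1}$ with the basic construction. Smoothness holds because $S$ commutes with $M_k$.
\end{proof}

We write $\cE$ for each of the composed expectations $\cM_k\to\cN$.

\begin{lemm}\label{states}
For every block $C$ and $\eps>0$, there is a normal state $\varphi$ on $\cM$ such that
\[ \varphi\circ\cE=\varphi,\qquad\varphi|_M=\tau,\qquad\|x\varphi x^*-\varphi\|<\eps\quad(x\in C). \]
If $K\subset G$ is a compact subgroup, $\varphi$ can be chosen $\Ad U_K$-invariant.
\end{lemm}
\begin{proof}
Take a state $\omega$ given by amenability. Its restriction to $M$ is $\tau$. It is a weak$^*$ limit of normal $\cE$-invariant states. By Day's convexity argument, there is a normal $\cE$-invariant state $\varphi_0$ for which $\|\varphi_0|_M-\tau\|$ and $\|u\varphi_0u^*-\varphi_0\|$ are as small as we like, for $u$ in a given finite subset of $\cU(M)$.

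Let $\zeta\in\cH\otimes\ell^2$ implement $\varphi_0|_\cN$, and let $h\in L^1(N)$ be the density of $\varphi_0|_N$. After enlarging $\ell^2$, the map $ah^{1/2}\mapsto a\zeta$ extends to an $N$-linear isometry $L^2(N)\to\cH\otimes\ell^2$. The image of $1$ is within $\|1-h\|_1^{1/2}$ of $\zeta$. Replacing $\varphi_0$ by its vector state composed with $\cE$, we get $\varphi_0|_M=\tau$. Now $\|u\varphi_0u^*-v\varphi_0v^*\|\leq2\|u-v\|_2$, so the finite set of unitaries may be replaced by a compact one.

Let $C$ be given by $F$ and $\Omega$. By Reiter's condition, there is a compactly supported probability density $m$ on $G$ with $\|m(g^{-1}\cdot)-m\|_1<\eps/2$ for $g\in\Omega$. It can be taken left $K$-invariant. Choose $\varphi_0$ to be $\eps/2$-invariant under $\alpha_s^{-1}(u)$ for all $u\in F$ and $s\in\operatorname{supp}m$. Then $\varphi=\int m(s)U_s\varphi_0U_s^*\,ds$ has the required properties.
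\end{proof}

\subsection{A common representation of two actions}\label{common}
Fix an isomorphism $\sigma:\cG(\alpha)\to\cG(\beta)$. Put $Q=L\rtimes G$ and $D=N'\cap Q$. For odd $j\geq1$,
\[ f_jQf_j=Q_jf_j,\qquad f_jDf_j=D_jf_j,\qquad f_j(M'\cap Q)f_j=(M'\cap Q_j)f_j. \]
So $\sigma(df_j)=\sigma(d)\tilde f_j$ extends $\sigma$ to an isomorphism $D\to\tilde D$, which maps $M'\cap Q$ onto $\tilde M'\cap\tilde Q$.

Represent $Q$ and $\tilde Q$ faithfully on separable Hilbert spaces so that $S=Q'$ and $\tilde S=\tilde Q'$ are properly infinite. Then $D'$ and $\tilde D'$ are properly infinite, so $\sigma$ is spatial. We may therefore assume that $Q$ and $\tilde Q$ act on the same space $\cH$ and that $\sigma=\id$. Taking commutants gives
\[ \cN=N\vee S=D'=\tilde N\vee\tilde S,\qquad \cM=M\vee S=(M'\cap Q)'=\tilde M\vee\tilde S. \]
Since $e_k=\tilde e_k$, the two actions have the same algebras $\cM_k$ and the same expectations $\cE$. The algebra $Q$ is injective because $G$ is amenable. Hence $S$ is injective, and it is generated by an increasing sequence of finite dimensional unital subalgebras $S_n$ (\cite{C}, \cite[Chapter XVI]{T}). The same holds for $\tilde S$.

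The unitary $\tilde\lambda_g\lambda_g^*$ commutes with $D$, so it lies in $\cN$. Consequently the crossed product
\[ \cW_k=\cM_k\rtimes G=(\cM_k\otimes1)\vee\{\lambda_g\otimes\ell_g\mid g\in G\}'' \]
and its homogeneous elements are the same for the two actions. We regard $Q_k$ and $\tilde Q_k$ as subalgebras of $\cW_k$ by means of $\Delta$ and $\tilde\Delta$. \emph{These two embeddings agree on $D_k$}, because $\sigma$ intertwines the coactions.

\begin{defi}
An admissible map from $\alpha$ to $\beta$ is a compatible family of normal unital completely positive maps $\Phi:Q_k\to\tilde Q_k$, $k\geq0$, such that $\Phi$ is the identity on each $D_k$, $\Phi(M\lambda_g)\subset\tilde M\tilde\lambda_g$ for all $g$, and $\tau\circ\Phi=\tau$ on $M$. Its defect on a block $C$ is $\sup_{x\in C}(1-\|\Phi(x)\|_2^2)$.
\end{defi}

We use the same term for maps between any two of $\alpha$, $\beta$, $\alpha\otimes\id_R$ and $\beta\otimes\id_R$. An admissible map is $D_k$-bimodular. Since $N=M\cap\{e_1\}'$, it maps $N\lambda_g$ into $\tilde N\tilde\lambda_g$. By the Schwarz inequality, it is $\|\cdot\|_2$-contractive on each $M\lambda_g$ and continuous on bounded sets of homogeneous elements.

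\begin{lemm}\label{dilation}
If $\Phi$ is admissible from $\alpha$ to $\beta$, there are isometries $V,V'\in\cN$ with $VV^*+V'V'^*=1$ such that $\Phi(x)=V^*xV$ in $\cW_0$ for all homogeneous $x\in Q_0$.
\end{lemm}
\begin{proof}
The set $\Phi(Q_j)$ commutes with $e_{j+2},e_{j+4},\dots$, hence with $f_j$. So $\Phi(xf_j)=\Phi(x)f_j$ defines compatible maps on the corners $f_jQf_j$. They extend $\Phi$ to a normal unital completely positive map $Q\to B(\cH)$ which fixes $D$.

As $S$ is properly infinite, the minimal Stinespring representation is contained in the identity representation of $Q$. Thus $\Phi=V^*\cdot V$ for an isometry $V$ on $\cH$. Since $V^*dV=d$ for all $d\in D$, we have $V\in D'=\cN$. Take isometries $s_1,s_2\in S$ with orthogonal ranges and replace $V$ by $s_1V$. Then $1-VV^*\geq s_2s_2^*$, so $1-VV^*$ is equivalent to $1$ in $\cN$. This gives $V'$. For homogeneous $x$, the identity also holds in $\cW_0$, because $x$ and $\Phi(x)$ have the same degree.
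\end{proof}

\section{Classification of actions of amenable groups}
We call $\alpha$ \emph{McDuff} if for every block $C$, every $n$ and every $\eps>0$, there are matrix units $(a_{ij})$ of a unital copy of $\Mat_n$ in $N$ with $\|[x,a_{ij}]\|_2<\eps$ for $x\in C$. This is the subfactor version of the equivariant McDuff property (see \cite{SW}). It is invariant under cocycle conjugacy, and $\alpha\otimes\id_R$ is always McDuff.

\begin{theo}\label{classify}
Let $\alpha$ and $\beta$ be actions of an amenable second countable locally compact group on amenable inclusions of AFD factors of type $\mathrm{II}_1$ with finite index.

\textup{(1)} If $\alpha$ and $\beta$ are McDuff, they are cocycle conjugate if and only if $\cG(\alpha)\cong\cG(\beta)$.

\textup{(2)} In general, $\alpha\otimes\id_R$ and $\beta\otimes\id_R$ are cocycle conjugate if and only if $\cG(\alpha)\cong\cG(\beta)$.

\textup{(3)} The action $\alpha$ is McDuff if and only if it is cocycle conjugate to $\alpha\otimes\id_R$.
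\end{theo}

It suffices to prove the ``if'' part of (1). We work in the setting of Subsection \ref{common}, which is symmetric in $\alpha$ and $\beta$. The McDuff property is not used before Lemma \ref{absorb}. We first embed $\cW_k$ in an amplification of $Q_k$.

\begin{lemm}\label{theta}
There are an identification $L^2(\cN)=L^2(N)\otimes\cK$ of right $N$-modules, with $\cK\cong\ell^2$, and compatible normal unital embeddings $\theta:\cW_k\to Q_k\otimes B(\cK)$, $k\geq-1$, with the following properties.

\textup{(1)} We have $\theta(\cM_k\lambda_g)\subset(M_k\otimes B(\cK))\lambda_g$.

\textup{(2)} We have $\theta(d)=d\otimes1$ for $d\in D_k$.

\textup{(3)} The right multiplications $s^\circ\in N\otimes B(\cK)$, $s\in S$, commute with $\theta(\cW_k)$. Their commutant in $M\otimes B(\cK)$ is $\theta(\cM)$.
\end{lemm}
\begin{proof}
The right $N$-module $L^2(\cN)$ has infinite dimension because $S$ is properly infinite. Fix an identification as stated, and embed $L^2(\cN)$ in $L^2(\cM_k)$ by means of $\cE$. For $\xi,\eta\in L^2(\cN)$ and $a,b\in M_k$, we have $\langle\xi a,\eta b\rangle=\langle\xi E_N(ab^*),\eta\rangle$. Also $\cM_k=\operatorname{span}\cN M_k$. Hence the identification extends to an identification $L^2(\cM_k)=L^2(M_k)\otimes\cK$ of right $M_k$-modules. Left multiplication now gives compatible embeddings $\theta:\cM_k\to M_k\otimes B(\cK)$.

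Let $u_g$ and $\hat u_g$ be the canonical implementations of $\Ad\lambda_g$ on $L^2(M_k)$ and $L^2(\cM_k)$. The unitary $w_g=\hat u_g(u_g^*\otimes1)$ is right $M_k$-linear and preserves $L^2(\cN)$. So $w$ is a cocycle in $N\otimes B(\cK)$, independent of $k$, and $\theta(\lambda_g)=w_g\lambda_g$ extends $\theta$ to the crossed product $\cW_k$. This gives (1).

Right multiplication by $s\in S$ is right $M_k$-linear, preserves $L^2(\cN)$, and commutes with $\hat u_g$ and with left multiplications. The operators on $L^2(\cM)$ commuting with the right actions of $M$ and $S$ are the left multiplications by $\cM$. This gives (3).

To prove (2), apply Lemma \ref{martingale} to $B_n=M_k\vee S_n\cong M_k\otimes S_n$ inside $\cM_k$. Fix a faithful normal state $\varphi=\varphi\circ\cE$, and put $Y_n=Y_n^\varphi$. The density of $\varphi_n$ is affiliated with $N\otimes S_n$. So the right $M_k$-linear map $Y_n$ sends $L^2(N)\otimes L^2(S_n)$ into $L^2(\cN)$, that is,
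\[ Y_n\in N\otimes B(L^2(S_n),\cK). \]
Represent $Q_k$ on $L^2(G,L^2(M_k))$ by $a\mapsto a\otimes1$ and $\lambda_g\mapsto u_g\otimes\ell_g$. On $L^2(G,L^2(\cM_k))$, the operator $\theta(a)$ is then left multiplication by $a$, and $\theta(\lambda_g)=\hat u_g\otimes\ell_g$. Define a decomposable isometry $I_n:L^2(G,L^2(B_n))\to L^2(G,L^2(\cM_k))$ by
\[ I_n(g)=\hat u_gI_n^\varphi(u_g^*\otimes1)=I_n^{\lambda_g\varphi\lambda_g^*}. \]
We have $\theta(x)I_n=I_n(x\otimes1)$ for $x\in M_k$ and for $x=\lambda_g$, hence for all $x\in Q_k$. An element $d\in D_k$ commutes with the entries of $Y_n$. Therefore
\[ \theta(d)I_nY_n^*=I_nY_n^*(d\otimes1). \]
By Lemma \ref{martingale} and dominated convergence, $I_nY_n^*\to1$ strongly. This proves (2).
\end{proof}

Next we replace an approximate intertwiner by an isometry. The statement is related to Theorem \ref{haagerup}, but the extra copy of $R$ gives an estimate which is uniform over all unitaries. Fix a trace preserving inclusion $A_0=L^\infty[0,1]\subset R$. We omit tensor factors $1$ from the notation.

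\begin{lemm}\label{isometry}
Let $b\in N\otimes B(\C^m,\cK)$ be a contraction with $(\id\otimes\Tr)(b^*b)=1$. Let $p\in N\otimes B(\cK)\otimes A_0$ be the projection $s\mapsto\chi_s(bb^*)$. For every $\eps>0$ there is an isometry $v\in N\otimes B(\C,\cK)\otimes R$ with $vv^*=p$ such that
\[ \|yv-vx\|_2\leq5\|yb-bx\|_2^{1/6}+\eps \]
for all $g\in G$ and all unitaries $x\in M\lambda_g$ and $y\in(M\otimes B(\cK))\lambda_g$.
\end{lemm}
\begin{proof}
Write $\gamma(a)=yax^*$ and $t=\|\gamma(b)-b\|_2$. Let $b=u|b|$ be the polar decomposition, and let $b_1$ be the partial isometry $s\mapsto u\chi_s(b^*b)$. Then $b_1b_1^*=p$ and $\Tr(p)=1$. The projection $p'=b_1^*b_1$ satisfies
\begin{equation}\label{flat}
(\id_N\otimes\Tr\otimes\tau)(p')=1.
\end{equation}
Let $H$ be the positive part of $\left(\begin{smallmatrix}0&b\\b^*&0\end{smallmatrix}\right)$. Then $\|H\|_2=1$, and the upper right corner of $\chi_s(H^2)$ is $b_1(s)/2$. Apply \eqref{connes} to $H^2$ and its conjugate by $y\oplus x$. This gives $\|\gamma(b_1)-b_1\|_2^2\leq4\sqrt2\,t\leq6t$.

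In the ultrapower $R^\omega$, take a column $c=(c_1,\dots,c_m)^{\mathsf T}$ of standard circular elements, $*$-free from each other and from $A_0$. It exists because free group factors embed in $R^\omega$, and all trace preserving embeddings of $A_0$ are unitarily conjugate. Put $z=b_1c$. Since $E_{A_0}(c_ic_j^*)=\delta_{ij}$,
\[ \|\gamma(z)-z\|_2=\|\gamma(b_1)-b_1\|_2\leq(6t)^{1/2}. \]
The $r$-th moment of $z^*z=c^*p'c$ is a sum over the noncrossing pairings of the letters $c$ and $c^*$. By \eqref{flat}, removing an innermost pair contributes the scalar $1$, so each pairing contributes $1$. The moments are thus the Catalan numbers, and $|z|$ has the quarter-circular density $\pi^{-1}\sqrt{4-s^2}$ on $[0,2]$ (see \cite{VDN}). Hence the polar part $v_\infty$ of $z$ is an isometry. Its range projection is under $p$ and has trace one, so it equals $p$.

For $\eta>0$, put $z_\eta=v_\infty\min(1,|z|/\eta)$. Then $\|z_\eta-v_\infty\|_2^2\leq\eta$. The Lipschitz estimate, applied to $\left(\begin{smallmatrix}0&z\\z^*&0\end{smallmatrix}\right)$, gives $\|\gamma(z_\eta)-z_\eta\|_2\leq\eta^{-1}(6t)^{1/2}$. Letting $\eta\to t^{1/3}$, we get
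\[ \|\gamma(v_\infty)-v_\infty\|_2\leq(2+\sqrt6)\,t^{1/6}\leq5t^{1/6}. \]

In the finite corner cut out by $p\oplus1$, lift $v_\infty$ to a sequence of isometries $v_l\in N\otimes B(\C,\cK)\otimes R$ with range $p$. Approximate $v_\infty$ in $\|\cdot\|_2$ within $\eps/4$ by a finite sum $a=\sum_ia_i\otimes r_i$ with $r_i=(r_{i,l})_l\in R^\omega$. Put $a^{(l)}=\sum_ia_i\otimes r_{i,l}$. The Gram matrices of $(r_{i,l})_i$ converge along $\omega$. Hence $\|\gamma(a^{(l)})-a^{(l)}\|_2\to\|\gamma(a)-a\|_2$ uniformly in $\gamma$, and $v=v_l$ works for a suitable $l$.
\end{proof}

\begin{prop}\label{compress}
Let $\psi$ be a normal state on $\cM$ with $\psi\circ\cE=\psi$ and $\psi|_M=\tau$. Let $Z$ be a compact set of homogeneous unitaries of $\cW_0$, and let $\eps>0$. There is an isometry $v\in N\otimes B(\C,\cK)\otimes R$ such that the maps $\Psi=v^*\theta(\cdot)v:\cW_k\to Q_k\otimes R$ satisfy the following.

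\textup{(1)} We have $\Psi(d)=d$ for $d\in D_k$, and $\tau\circ\Psi=\psi$ on $\cM$.

\textup{(2)} For $z\in Z$, we have $1-\|\Psi(z)\|_2^2\leq\|z\psi z^*-\psi\|^{1/2}+\eps$.

\textup{(3)} For homogeneous unitaries $x\in Q_0$, we have $\|\Psi(x)-x\|_2\leq5\|x\psi x^*-\psi\|^{1/12}+\eps$.
\end{prop}
\begin{proof}
The vector $\xi=\psi^{1/2}$ lies in $L^2(\cN)$, and $\langle\xi a,\xi\rangle=\tau(a)$ for $a\in N$. So it is an isometry in $N\otimes B(\C,\cK)$, and $\Tr(\xi\xi^*\theta(a))=\psi(a)$ for $a\in\cM$. Put
\[ h_n=\int_{\cU(S_n)}u^\circ\xi\xi^*(u^\circ)^*\,du. \]
By Lemma \ref{theta} (3), we also have $\Tr(h_n\theta(a))=\psi(a)$.

For $z\in Z$, the number $\|\theta(z)h_n\theta(z)^*-h_n\|_1$ is the norm of the restriction of the functional $\Tr((\theta(z)\xi\xi^*\theta(z)^*-\xi\xi^*)\,\cdot\,)$ to $(S_n^\circ)'\cap(M\otimes B(\cK))$. These algebras decrease to $\theta(\cM)$. By weak$^*$ compactness of their unit balls,
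\begin{equation}\label{reverse}
\|\theta(z)h_n\theta(z)^*-h_n\|_1\searrow\|z\psi z^*-\psi\|.
\end{equation}
By Dini's theorem, we can fix $n$ so that the two sides differ by at most $\eps^2$ on $Z$.

As $S_n$ is finite dimensional, $h_n$ is a finite convex combination $\sum_{i=1}^mt_iu_i^\circ\xi\xi^*(u_i^\circ)^*$. The row $b=(t_i^{1/2}u_i^\circ\xi)_i$ satisfies $bb^*=h_n\leq1$ and $(\id\otimes\Tr)(b^*b)=1$. Take $p$ and $v$ from Lemma \ref{isometry}.

Assertion (1) follows from Lemma \ref{theta} (2) and $\Tr(p\theta(a))=\Tr(h_n\theta(a))$. Since $1-\|\Psi(z)\|_2^2=\frac12\|\theta(z)p\theta(z)^*-p\|_2^2$, assertion (2) follows from \eqref{connes} and \eqref{reverse}. For $x=a\lambda_g$, the column $\theta(x)\xi x^*$ is the vector $a\hat u_g(\xi)a^*=(x\psi x^*)^{1/2}$ of $L^2(\cM)$. Therefore
\[ \|\theta(x)b-bx\|_2=\|\theta(x)\xi x^*-\xi\|_2\leq\|x\psi x^*-\psi\|^{1/2}. \]
Since $\|\Psi(x)-x\|_2\leq\|\theta(x)v-vx\|_2$, we get (3).
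\end{proof}

In the rest of this section, $\alpha$ and $\beta$ are McDuff.

\begin{lemm}\label{absorb}
Let $Y$ be a compact set of homogeneous contractions in $Q_0\otimes R$, let $C$ be a block, and let $\eps>0$. There is an admissible map $\Lambda$ from $\alpha\otimes\id_R$ to $\alpha$ with $\|\Lambda(y)\|_2\geq\|y\|_2-\eps$ on $Y$ and $\|\Lambda(x\otimes1)-x\|_2\leq\eps$ on $C$.
\end{lemm}
\begin{proof}
Choose a unital matrix subfactor $R_0\subset R$ such that $\id\otimes E_{R_0}$ is within $\eps/2$ of the identity on $Y$. For a unital embedding $\iota:R_0\to N$, put
\[ \Lambda(x\otimes r)=\Big(\int_{\cU(R_0)}\iota(u)x\iota(u)^*\,du\Big)\,\iota(E_{R_0}(r)). \]
This map is admissible. The estimates hold if $\iota(R_0)$ commutes well enough with $C$ and with the matrix entries of $(\id\otimes E_{R_0})(Y)$. These form a compact set, so the McDuff property provides such an $\iota$.
\end{proof}

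\begin{lemm}\label{step}
\textup{(1)} There is an admissible map from $\beta$ to $\alpha$.

\textup{(2)} Let $\Phi$ be admissible from $\alpha$ to $\beta$, with defect at most $\delta\in(0,1]$ on a block $C$. For every block $\tilde C$ of $\beta$ and every $\delta'>0$, there is an admissible map $\Phi'$ from $\beta$ to $\alpha$, with defect at most $\delta'$ on $\tilde C$, such that
\[ \|\Phi'(\Phi(x))-x\|_2\leq8\delta^{1/24}\qquad(x\in C). \]
\end{lemm}
\begin{proof}
(1) Take a normal state $\varphi=\varphi\circ\cE$ on $\cM$ with $\varphi|_{\tilde M}=\tau$, and put $\xi=\varphi^{1/2}\in L^2(N)\otimes\cK$. The function $s\mapsto\chi_s(\xi\xi^*)$ is a projection $p$ of trace one in
\[ N\otimes B(\cK)\otimes L^\infty(0,\infty)\subset N\otimes B(\cK\otimes\ell^2)\otimes R, \]
and $\Tr(p\theta(a))=\varphi(a)$. Let $v\in N\otimes B(\C,\cK\otimes\ell^2)\otimes R$ be an isometry with range $p$. The restriction of $v^*\theta(\cdot)v$ to the $\tilde Q_k$ is admissible from $\beta$ to $\alpha\otimes\id_R$. Compose it with a map from Lemma \ref{absorb}.

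(2) For $x\in C$, the polar decomposition shows that $\Phi(x)$ is within $\sqrt\delta$ of a homogeneous unitary. Enlarging $\tilde C$, we may assume that $\Phi(x)$ is within $2\sqrt\delta$ of some $y_x\in\tilde C$ of the same degree. Let $0<\eps\leq\sqrt\delta$. Apply Lemma \ref{states} to $\beta$, $\tilde C$ and $\eps$, and call the resulting state $\varphi$. Take $V,V'$ from Lemma \ref{dilation}, and put
\[ \psi=V\varphi V^*,\qquad \pi(y)=VyV^*+V'yV'^*\quad(y\in\tilde Q_k). \]
Then $\pi:\tilde Q_k\to\cW_k$ is a normal unital homomorphism which preserves degrees. It fixes $D_k$, because $D_k$ commutes with $\cN$ in $\cW_k$. Moreover,
\[ \psi\circ\cE=\psi,\qquad\psi|_M=\tau\circ\Phi|_M=\tau,\qquad\psi\circ\pi|_{\tilde M}=\tau. \]
For $y\in\tilde C$ we have $\pi(y)V=Vy$, and hence $\|\pi(y)\psi\pi(y)^*-\psi\|\leq\eps$.

Let $x\in C$. Since $\Phi(x)^*\Phi(x)\in\tilde M$ and $\varphi|_{\tilde M}=\tau$,
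\begin{equation}\label{close}
\|x-\pi(\Phi(x))\|_\psi^2=\|xV-V\Phi(x)\|_\varphi^2=1-\|\Phi(x)\|_2^2\leq\delta.
\end{equation}
Thus $\|xV-Vy_x\|_\varphi\leq3\sqrt\delta$, and
\[ \|x\psi x^*-\psi\|\leq6\sqrt\delta+\|y_x\varphi y_x^*-\varphi\|\leq7\sqrt\delta. \]

Apply Proposition \ref{compress} to $\psi$ and $Z=\pi(\tilde C)$. The map $\Psi\circ\pi$ is admissible from $\beta$ to $\alpha\otimes\id_R$, and its defect on $\tilde C$ is at most $\sqrt\eps+\eps$. By the Schwarz inequality, $\|\Psi(z)\|_2\leq\|z\|_\psi$ for homogeneous $z\in\cW_0$. So \eqref{close} gives
\[ \|\Psi\pi\Phi(x)-x\|_2\leq\sqrt\delta+5(7\sqrt\delta)^{1/12}+\eps\leq7\delta^{1/24}+\eps. \]
Take $\Lambda$ from Lemma \ref{absorb} with $Y=\Psi\pi(\tilde C)$. For small $\eps$, the map $\Phi'=\Lambda\circ\Psi\circ\pi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Choose $\delta_j>0$ with $8\delta_j^{1/24}\leq2^{-j}$. By Lemma \ref{step} and its symmetric version, we construct blocks $C_j$ and admissible maps $\Phi_j$, $j\geq0$, inductively. For even $j$, the map $\Phi_j$ goes from $\alpha$ to $\beta$, and for odd $j$ it goes from $\beta$ to $\alpha$. The block $C_{j+1}$ is chosen after $\Phi_j$. We require the following.

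(a) The defect of $\Phi_j$ on $C_j$ is at most $\delta_j$, and $\|\Phi_{j+1}\Phi_j(x)-x\|_2\leq2^{-j}$ on $C_j$.

(b) Every element of $\Phi_j(C_j)$ is within $2^{-j}$ of the mean of two elements of $C_{j+1}$ of the same degree.

(c) We have $C_j\subset C_{j+2}$. For each parity, the finite sets defining the $C_j$ contain $1$ and have dense union in the unitary group, and the compact sets eventually contain any given compact subset of $G$.

Condition (b) can be met because a contraction in a finite factor is a mean of two unitaries. For $x\in C_j$,
\[ \|\Phi_{j+2}(x)-\Phi_j(x)\|_2\leq\|x-\Phi_{j+1}\Phi_j(x)\|_2+\|(\Phi_{j+2}\Phi_{j+1}-\id)\Phi_j(x)\|_2\leq2^{2-j}. \]
By contractivity, $\Theta=\lim\Phi_{2j}$ exists on each $M\lambda_g$, and $\Theta'=\lim\Phi_{2j+1}$ exists on each $\tilde M\tilde\lambda_g$. They are mutually inverse by (a).

Let $x,y\in Q_0$ be homogeneous, with $x$ unitary. The Stinespring dilation gives
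\[ \|\Phi_{2j}(yx)-\Phi_{2j}(y)\Phi_{2j}(x)\|_2^2\leq\|y\|^2(1-\|\Phi_{2j}(x)\|_2^2)\to0. \]
So $\Theta$ is multiplicative. Hence it restricts to an isomorphism of $M\supset N$ onto $\tilde M\supset\tilde N$, and $\Theta(\lambda_g)=w_g\tilde\lambda_g$ for a $\beta$-cocycle $w$ in $\tilde N$. The cocycle is continuous, because $\Phi_{2j}(\lambda_g)$ converges uniformly on compact sets. Finally, $\Theta\circ\alpha_g\circ\Theta^{-1}=\Ad w_g\circ\beta_g$.
\end{proof}

\section{Classification of actions of compact groups}
\subsection{Classification up to stable conjugacy}
The arguments for compact groups apply to every amenable group with a compact open subgroup. In the following theorem, one takes $K=G$ when $G$ is compact.

\begin{theo}\label{compact}
Let $G$ be an amenable second countable locally compact group with a compact open subgroup $K$. Let $\alpha$ and $\beta$ be actions of $G$ on amenable inclusions $M\supset N$ and $\tilde M\supset\tilde N$ of AFD factors of type $\mathrm{II}_1$ with finite index. They are stably conjugate if and only if the following conditions hold.

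\textup{(1)} We have $\cG(\alpha)\cong\cG(\beta)$.

\textup{(2)} The algebras $N\rtimes_\alpha K$ and $\tilde N\rtimes_\beta K$ are both of type $\mathrm I$ or both of type $\mathrm{II}$.

In the type $\mathrm{II}$ case, stably conjugate actions are cocycle conjugate.
\end{theo}

Put $e=\int_K\lambda_s\,ds$, with normalized Haar measure. Then $e(N\rtimes K)e=N^Ke$. We first show that the two types cannot occur together.

\begin{lemm}\label{dimension}
\textup{(1)} Let a compact group $H$ act on a finite index inclusion $M\supset N$ of factors of type $\mathrm{II}_1$. Every isotypic component of $L^2(M_k)$ has finite left and right dimension over $N^H$.

\textup{(2)} The algebra $N\rtimes K$ is either of type $\mathrm I$ or of type $\mathrm{II}$, and $N^K$ has the same type.
\end{lemm}
\begin{proof}
(1) The commutant of the right action of $N^H$ on $L^2(M_k)$ is generated by $M_{2k+1}$ and the unitaries implementing $H$. So it is a direct summand of $M_{2k+1}\rtimes H$. The projection onto $L^2(N^H)$ is $r=\hat e_k\int_H\lambda_s\,ds$, and the dual trace is a multiple of $\tau$ on the corner $N^Hr$. Hence the dual trace is a multiple of the right dimension. It is finite on each isotypic projection. For the left dimension, take adjoints.

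(2) The trace of $N\otimes B(L^2K)$ is semifinite on its fixed point algebra $B=N\rtimes K$. If both types occurred, we could find nonzero projections $q,q'\in B$ of finite trace, with $qBq$ abelian and $q'Bq'$ of type II. Apply (1) to the factor $(q+q')(N\otimes B(L^2K))(q+q')$. A nonzero isotypic component of its off-diagonal corner is a $q'Bq'$-$qBq$-bimodule of finite right dimension. This gives a nonzero normal homomorphism from $q'Bq'$ into a finite algebra of type I, which is impossible. Finally, $N^K$ is a corner of $B$.
\end{proof}

For both types we use the following covariant representation. Let $\cH_0$ be the direct sum of copies of $L^2(L)f_{-1}$ indexed by $G/K$, and write $\xi[gK]$ for a vector in the copy indexed by $gK$. Let $L$ act by left multiplication, and put
\[ U_s(\xi[gK])=\alpha_s(\xi)[sgK],\qquad(\xi[gK])b=\xi\alpha_g(b)[gK]\quad(b\in N^K). \]
The right action of $N^K$ commutes with $L$ and $U_G$, so it can serve as the algebra $S$ of Subsection \ref{covariant}. The subspaces $f_jL^2(L)f_{-1}[gK]$ span $\cH_0$. Each of them is an $N$-$N^K$-bimodule which embeds in $L^2(M_j)\lambda_g$, and so has finite left $N$-dimension.

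\begin{prop}\label{typeII}
If $N^K$ is of type $\mathrm{II}$, then $\alpha$ is McDuff.
\end{prop}
\begin{proof}
We construct the matrix units inside $N^K$. A compact subset of $G$ meets only finitely many cosets $gK$, so it suffices to treat a finite block $C$. Fix $n$.

Apply Lemma \ref{states} on $\cH_0$ to get a $K$-invariant state $\varphi$ for $C$ and $\eps$. For each $m$, take a unital copy of $\Mat_m$ in the right action of $N^K$. Let $h_m$ be the density of $\varphi$ on $M\otimes\Mat_m$ with respect to $\Tr$. Then
\[ h_m\in N^K\otimes\Mat_m,\qquad(\id\otimes\Tr)(h_m)=1,\qquad\|xh_mx^*-h_m\|_1<\eps\quad(x\in C). \]

We claim that $\Tr(\min(h_m,n))\to0$ as $m\to\infty$. Approximate $\varphi|_\cN$ within $\eta$ by a sum $\varphi_0$ of $r$ vector functionals, whose vectors lie in one $N$-$N^K$-bimodule of finite left dimension $c$. Let $s_m$ be the support of $\varphi_0$ on $N\otimes\Mat_m$. The GNS space of this restriction has $N$-dimension $m\Tr(s_m)$, and it embeds in $r$ copies of the bimodule. So $\Tr(s_m)\leq rc/m$, and
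\[ \Tr(\min(h_m,n))\leq n\Tr(s_m)+\varphi(1-s_m)\leq nrc/m+\eta. \]
This proves the claim.

For $0<t<n$, consider the finite direct sum $p_t=\bigoplus_{j\geq0}\chi_{t+nj}(h_m)$. By functional calculus and by \eqref{connes},
\begin{gather*}
\frac1n\int_0^n\Big\|n\sum_j\chi_{t+nj}(h_m)-h_m\Big\|_1dt\leq2\Tr(\min(h_m,n)),\\
\frac1n\int_0^nn\|[x,p_t]\|_2^2\,dt\leq2\sqrt\eps\qquad(x\in C).
\end{gather*}
Choosing $\eps$, $m$ and $t$ suitably, we obtain a sequence of projections $q=p_t\otimes1_n$ in matrix algebras over $N^K$ such that
\[ \|(\id\otimes\Tr)(q)-1\|_1\to0,\qquad\|[x,q]\|_2\to0\quad(x\in C). \]
Below, $\approx$ means that the $\|\cdot\|_2$-distance tends to zero along this sequence.

By comparison of center valued traces, there is a column $v_0=(a_j)$ over $N^K$ which is a partial isometry with $v_0^*v_0\approx1$, $v_0v_0^*\leq q$ and $v_0v_0^*\approx q$. Put $y_x=v_0^*xv_0$. Then $xv_0\approx v_0y_x$ and $\|y_x\|_2\to1$. Also, $k=\sum_ja_ja_j^*$ tends to $1$ in $L^1$.

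Replace $a_j$ by $\min(1,k^{-1/2})a_j$. This changes the column by at most $\|k-1\|_1^{1/2}$, and now $\sum a_j^*a_j\leq1$ and $\sum a_ja_j^*\leq1$. The two differences from $1$ have the same center valued trace. By Kadison--Pedersen \cite{KP}, two such positive elements have the form $\sum c_i^*c_i$ and $\sum c_ic_i^*$. Here $\sum\|c_i\|_2^2\to0$. After adding the $c_i$ to the family, Theorem \ref{haagerup} gives unitaries $u\in N^K$ with $uy_x\approx xu$ for $x\in C$.

The column $v=v_0u^*$ satisfies $xv\approx vx$, $v^*v\approx1$ and $vv^*\approx q$. Since $q$ commutes with $1\otimes\Mat_n$, the map $a\mapsto v^*(1\otimes a)v$ defines a unital embedding of $\Mat_n$ in $(N^K)^\omega$ which commutes with $C$. As $N^K$ is of type $\mathrm{II}_1$, it lifts to unital embeddings in $N^K$.
\end{proof}

\begin{prop}\label{typeI}
If $\cG(\alpha)\cong\cG(\beta)$ and both $N\rtimes K$ and $\tilde N\rtimes K$ are of type $\mathrm I$, then $\alpha\otimes\id_{B(\ell^2)}$ and $\beta\otimes\id_{B(\ell^2)}$ are cocycle conjugate.
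\end{prop}
\begin{proof}
Apply Lemma \ref{theta} to $\beta$, and restrict the embedding to $Q_k$. We may then regard $M_k$ as a subalgebra of $P_k=\tilde M_k\otimes B(\cK)$. The two towers have the same Jones projections, and hence compatible expectations. Put $P=P_{-1}$. We have $\lambda_g=w_g\tilde\lambda_g$ for a cocycle $w$ in $P$. Let $G$ act on $P_k$ by $\Ad\lambda_g$. This action extends $\alpha$ and is a cocycle perturbation of $\beta\otimes\id$. By Lemma \ref{theta} (2),
\begin{equation}\label{same}
N'\cap(M_k\rtimes G)=P'\cap(P_k\rtimes G).
\end{equation}

\textbf{Step 1.} \emph{A field of type $\mathrm I$ factors.} By \eqref{same}, $N\rtimes K$ and $P\rtimes K$ have the same center. Indeed, both centers consist of the $K$-invariant elements of $D_{-1}$ which are fixed by the expectation $P\rtimes G\to P\rtimes K$. Cutting by $e$, we see that the type I algebras $N^K\subset P^K$ have the same center $A=L^\infty(X)$. So
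\[ \cA=(N^K)'\cap P^K \]
is of type I with center $A$, and $P^K=N^K\vee\cA$.

The projection $e$ has the same central support in $N\rtimes K$ and in $P\rtimes K$. Since $PL^2(P^K)$ is total in $L^2(P)$, so is $NL^2(P^K)$. As $P_0=\operatorname{span}MP$, it follows that
\begin{equation}\label{total}
ML^2(P^K)\text{ is total in }L^2(P_0).
\end{equation}

The finite type I algebra $N^K$ is generated by $A$ and a compact group $\cU_0$ of unitaries. Let $\cF:P_k\to\cA$ be $E_P$ followed by averaging over $K$ and then over $\cU_0$. This is a trace preserving normal expectation, and it restricts to $E_A$ on $M_k$.

\textbf{Step 2.} \emph{If $y\in M_k\lambda_g$ commutes with $A$, then it commutes with $\cA$.} Expanding $y$ in matrix units of the type $\mathrm I_n$ summands of $N^K$, we may assume that $y$ commutes with $N^K$. Put $r=\hat e_ke$ and $c=E_N(yy^*)\in(N^K)'\cap N$. Pairing with $N^K$ under the trace shows that
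\[ E_{N^K}(y^*ay)=E_{N^K}(c^{1/2}ac^{1/2})\qquad(a\in N). \]
This map is dominated by $\|c\|E_{N^K}$ in the completely positive order. Hence $ar\zeta\mapsto ayr\zeta$, for $a\in N$ and $\zeta\in\cH$, defines a bounded operator. Extend it by zero to an operator $d$ on $\cH$. It commutes with $N$ and with $Q_{2k+1}'$, so $d\in D_{2k+1}$, and $dr=yr$.

By \eqref{same}, $d$ commutes with $P$. An element $b\in P^K$ also commutes with $r$, so $(by-yb)r=0$. Since $r$ implements the faithful expectation $P_k\to P^K$, we get $by=yb$.

\textbf{Step 3.} \emph{An equivalence relation.} Let $t:Az\to Az'$ be a partial automorphism of $A$, and write $t(a)=t(az)$. We identify $t$ with a nonsingular partial transformation of $X$. Let $\mathcal I_t$ be the set of $y\in\bigcup_{k,g}M_k\lambda_g$ with $y=z'yz$ and $ya=t(a)y$ for all $a\in A$.

We claim that each $L^2(M_k)\lambda_g$ is spanned by elements of the sets $\mathcal I_t$. Put $B=N^{K\cap gKg^{-1}}$, which contains $A$ and $\alpha_g(A)$. By Lemma \ref{dimension} (1), and after cutting by central projections of $B$, the space $L^2(M_k)$ is a direct sum of $B$-$B$-bimodules which are finitely generated on the right. The space $L^2(B)$ lies in finitely many isotypic components for $gKg^{-1}$. So it has finite dimension over $\alpha_g(N^K)$, a finite type I algebra with center $\alpha_g(A)$. Hence $L^2(M_k)\lambda_g$ is a direct sum of $A$-$A$-bimodules with finite dimensional fibers over the right copy of $X$. The same argument applies on the left.

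The joint spectral measure of the two actions of $A$ is therefore carried by a Borel subset of $X\times X$ with countable horizontal and vertical sections. By the Lusin--Novikov theorem, it is carried by countably many graphs of partial automorphisms $t$. A vector carried by the graph of $t$ is a limit of its bounded spectral truncations, which lie in $\mathcal I_t$. This proves the claim.

Call $t$ \emph{realized} if the supports of the $E_A(yy^*)$, $y\in\mathcal I_t$, have supremum $z'$. The identity is realized. Realized maps are closed under inverses, restrictions and countable patching. They are also closed under composition. To see this, let $y\in\mathcal I_t$ and $y'\in\mathcal I_{t'}$ have coefficients in $M_k$. For $u\in\cU_0$ and $s\in K$, we have $u\lambda_sy'\in\mathcal I_{t'}$ and
\begin{equation}\label{product}
y\hat e_ku\lambda_sy'\in\mathcal I_{tt'}.
\end{equation}
If a projection $a\in A$ annihilates all these products from the right, averaging over $u$ and $s$ gives $yE_A(y'ay'^*)=0$. So the products \eqref{product}, as $y$ and $y'$ vary, realize $tt'$.

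Since $G/K$ is countable, countably many graphs carry all the bimodules $L^2(M_k)\lambda_g$. Thus the realized maps form the full pseudogroup of a countable nonsingular equivalence relation $\cR$ on $X$. The algebra $M_k$ is generated by $M$ and the projections $e_i\in\mathcal I_{\id}$. So $\cR$ is generated by the maps which are realized by elements of the spaces $M\lambda_g$.

\textbf{Step 4.} \emph{The relation $\cR$ acts on $\cA$.} Let $y,y'\in\mathcal I_t$ and $b\in\cA$. The element $y^*\hat e_ky'$ commutes with $A$, hence with $b$ by Step 2. Therefore
\[ \hat e_kE_P(yby^*)y'=\hat e_kyb(y^*\hat e_ky')=\hat e_kE_N(yy^*)y'b. \]
Cancel $\hat e_k$, replace $y$ by $u\lambda_sy$, and average. We get $\cF(yby^*)y'=E_A(yy^*)y'b$.

For realized $t$, the maps $b\mapsto E_A(yy^*)^{-1}\cF(yby^*)$ thus patch to a normal positive map $c_t:\cA z\to\cA z'$ with
\begin{equation}\label{transport}
c_t(b)y=yb\qquad(y\in\mathcal I_t).
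\end{equation}
This equation determines $c_t(b)$, because $b'y=0$ with $b'\in\cA$ implies $b'E_A(yy^*)=0$. By this uniqueness and \eqref{product}, each $c_t$ is an isomorphism extending $t$, the $c_t$ are compatible with restrictions, and $c_tc_{t'}=c_{tt'}$.

\textbf{Step 5.} \emph{The relation $\cR$ is hyperfinite.} On $\cH_0$, the left and right actions of $A$ generate a normal representation of $L^\infty(\cR)$. Let $\omega$ be a weak$^*$ limit of states given by Lemma \ref{states} for $\cH_0$. It is invariant under $\cE$, $\Ad\cU(M)$ and $\Ad U_G$, and $\omega|_M=\tau$. Define a conditional expectation $m:L^\infty(\cR)\to A$ onto the left copy of $A$ by $\tau(m(F)a)=\omega(Fa)$.

For fixed $F$, the functional $a\mapsto\omega(Fa)$ on $M$ is normal, since it is bounded by $\|F\|\|a\|_2$. It is invariant under $E_N$, $K$ and $\cU_0$. So $\omega(Fa)=\tau(m(F)a)$ for all $a\in M$.

Let $y\in\mathcal I_t\cap M\lambda_g$. Then $yF=F^ty$, where $F^t$ is the translate of $F$ by $t$ in the left variable. Hence
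\[ \tau(m(F^t)yy^*)=\omega(yFy^*)=\omega(Fy^*y)=\tau(t(m(F))yy^*). \]
Replacing $y$ by $ay$ with $a\in A$, we get $m(F^t)=t(m(F))$ on the support of $E_A(yy^*)$. By the end of Step 3, $m$ is an invariant mean on $\cR$. By \cite{CFW}, $\cR$ is an increasing union of finite subrelations $\cR_n$, up to a null set.

\textbf{Step 6.} \emph{Construction of the isomorphism.} Transporting from a fundamental domain of $\cR_n$, choose an $\cR_n$-invariant abelian projection $p_n\in\cA$ with central support $1$. In the same way, choose an $\cR_n$-invariant partial isometry $s_n\in\cA$ from $p_n$ to $p_{n+1}$. Put $p=p_1$ and $v_n=s_{n-1}\cdots s_1$.

Call $y\in M\lambda_g$ \emph{elementary} if $y\in\mathcal I_t$ for some $t$ whose graph lies in some $\cR_n$. The elementary elements are closed under products and adjoints, and they are total in each $L^2(M)\lambda_g$. By \eqref{transport}, an elementary $y$ commutes with $p_n$ and $s_n$ for large $n$. So $v_n^*yv_n$ is eventually constant.

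The trace is semifinite on $P^K$. Hence there is a measurable $\kappa:X\to(0,\infty)$, independent of $n$, with $\Tr(ap_n)=\tau(a\kappa)$ for $a\in A_+$. Applying $\cF$, we get $\Tr(p_nap_n)=\tau(a\kappa)$ for $a\in M_+$. For elementary $y\in\mathcal I_t\cap M$, the trace property gives
\[ \tau(yy^*\kappa)=\tau(y^*y\kappa)=\tau(yy^*t(\kappa)). \]
Replacing $y$ by $ay$ with $a\in A$, we see that $\kappa$ commutes with $y$. Since $M$ is a factor, $\kappa$ is a constant.

It follows that $\|v_n^*yv_n\|_2^2\leq\kappa\|y\|_2^2$ on $M\lambda_g$. Equality holds for large $n$ when $y$ is a sum of elementary elements. So
\[ \Theta(y)=\lim_nv_n^*yv_n \]
exists for all homogeneous $y\in Q_0$, and $\Theta$ preserves products and adjoints. On $M$, it is a normal unital embedding into $pP_0p$ with $\Theta\circ E_N=E_P\circ\Theta$. Also $\Theta(\lambda_g)\in pP\lambda_gp$, and $\Theta(\lambda_s)=p\lambda_s$ for $s\in K$.

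We check that $\Theta(M)=pP_0p$. Let $y\in\mathcal I_t\cap M$ be elementary, let $b\in\cA$, and let $n$ be large. By \eqref{transport}, $v_nybv_n^*=y\,c_t^{-1}(v_nz')bv_n^*$. The factor after $y$ lies in $p_n\cA p_n=Ap_n$, so it equals $ap_n$ for some $a\in A$. Hence $pybp=v_n^*yav_n=\Theta(ya)$. By \eqref{total}, the elements $pybp$ are total in $L^2(pP_0p)$. So $\Theta(M)=pP_0p$ and $\Theta(N)=pPp$.

Choose $a_1,a_2,\ldots\in P$ with $a_i^*a_i=p$ and $\sum_ia_ia_i^*=1$. The map $(x_{ij})\mapsto\sum_{i,j}a_i\Theta(x_{ij})a_j^*$ is an isomorphism of $(M\supset N)\otimes B(\ell^2)$ onto $P_0\supset P$. It carries $\alpha\otimes\id$ to the perturbation of $\Ad\lambda$ by the cocycle $\sum_ia_i\Theta(\lambda_g)a_i^*\lambda_g^*\in P$. This cocycle is continuous on the open subgroup $K$, hence on $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Stable conjugacy preserves $\cG(\alpha)$ and the algebra $(N\rtimes K)\otimes B(L^2G)$. With Lemma \ref{dimension} (2), this gives the ``only if'' part.

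Assume (1) and (2). In the type II case, the actions are cocycle conjugate by Proposition \ref{typeII} and Theorem \ref{classify}. In the type I case, Proposition \ref{typeI} shows that $\alpha\otimes\Ad\rho\otimes\id_{B(\ell^2)}$ and $\beta\otimes\Ad\rho\otimes\id_{B(\ell^2)}$ are conjugate. The type I algebra $N\rtimes K$ contains $N$ unitally, so it is properly infinite. Hence the fixed point algebra $N\rtimes G$ of $\alpha\otimes\Ad\rho$ in $N\otimes B(L^2G)$ is properly infinite. It follows that $\alpha\otimes\Ad\rho$ is conjugate to $\alpha\otimes\Ad\rho\otimes\id_{B(\ell^2)}$. The same holds for $\beta$.
\end{proof}

\subsection{Classification up to conjugacy}
Let $G=K$ be compact. As in \cite[Section 3.2]{JT} and \cite[Section 5.2]{S}, the remaining information is the position of $e$ in the crossed product. We can describe it explicitly.

The center $Z$ of $N\rtimes G$ is the fixed point algebra of $D_{-1}$, so it is determined by $\cG(\alpha)$. In the type II case, let $d_\alpha$ be the state $z\mapsto\Tr(ze)$ on $Z$, where $\Tr$ is the dual trace with $\Tr(e)=1$. In the type I case, let $d_\alpha$ be the rank of $e$, an integer valued function on the spectrum of $Z$.

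\begin{theo}\label{conjugacy}
Two actions $\alpha$ and $\beta$ of a second countable compact group on amenable inclusions are conjugate if and only if $N\rtimes G$ and $\tilde N\rtimes G$ are both of type $\mathrm I$ or both of type $\mathrm{II}$, and some isomorphism $\sigma:\cG(\alpha)\to\cG(\beta)$ carries $d_\alpha$ to $d_\beta$.
\end{theo}
\begin{proof}
Only the ``if'' part needs a proof. Let $\Theta:M\to p(\tilde M\otimes B(\cK))p$ be the isomorphism constructed from $\sigma$ in Proposition \ref{typeI} or in Theorem \ref{classify}. In the latter case, $\cK=\C$ and $p=1$. Put $e'=\int_G\Theta(\lambda_g)\,dg$, and regard $\tilde N\rtimes G$ as a rank one corner of $(\tilde N\rtimes G)\otimes B(\cK)$. We claim that $e'$ is equivalent to $\tilde e$.

In the type I case, $e'=pe$. Its corner is $pP^Gpe=N^Gpe$, so its rank is $d_\alpha$, and the claim follows.

In the type II case, let $z\in Z$ and write $ze=xe$ with $x\in N^G$. Then
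\[ \sigma(z)e'=\lim_j\Phi_{2j}(ze)=\lim_j\int_G\Phi_{2j}(x\lambda_g)\,dg=\Theta(x)e'. \]
So $\Tr(\sigma(z)e')=\tau(x)=d_\alpha(z)=\Tr(\sigma(z)\tilde e)$, and the claim follows again.

Apply the identity $e(N\rtimes G)e=N^Ge$ to the balanced action on $2\times2$ matrices. It shows that a partial isometry from $\tilde e$ to $e'$ has the form $v\tilde e$, where $v\in\tilde N\otimes B(\C,\cK)$ satisfies $v^*v=1$, $vv^*=p$ and $\Theta(\lambda_g)v=v\tilde\lambda_g$. Then $v^*\Theta(\cdot)v$ conjugates $\alpha$ to $\beta$.
\end{proof}

\section{Examples}
Call $\alpha$ \emph{strictly outer on the tower} if $N'\cap(M_k\rtimes G)=N'\cap M_k$ for all $k$. For discrete groups, this is strong outerness. In this case the coaction on $D_k$ is trivial, and $\cG(\alpha)$ is the usual standard invariant with the action of $G$ on it, that is, the Loi invariant. We obtain the following extension of Popa's theorem \cite{P2} to continuous groups.

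\begin{cor}
Let $\alpha$ and $\beta$ be actions of $G$ on an amenable inclusion which are strictly outer on the tower and have conjugate Loi invariants. Then $\alpha\otimes\id_R$ and $\beta\otimes\id_R$ are cocycle conjugate. If $G$ has a compact open subgroup, then $\alpha$ and $\beta$ are cocycle conjugate. If $G$ is compact, they are conjugate.
\end{cor}
\begin{proof}
The first assertion is Theorem \ref{classify} (2). For a compact open subgroup $K$, we have $N'\cap(N\rtimes K)=\C$. So $N\rtimes K$ is a factor, and it is not of type I. The same holds for $\beta$. Now apply Theorems \ref{compact} and \ref{conjugacy}.
\end{proof}

\begin{rema}
(1) Condition (2) of Theorem \ref{compact} does not follow from condition (1). Let $\alpha$ be the ergodic action of $\mathbf T^2$ on the irrational rotation factor $M=N=R$. Then $\alpha$ and $\alpha\otimes\id_R$ have the same invariant, while their crossed products are of type I and of type II, respectively. In particular, the McDuff assumption in Theorem \ref{classify} (1) is needed.

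(2) Neither amenability assumption can be dropped from Theorem \ref{compact}. For the subfactor, this is seen with the trivial group, by Bisch--Nicoara--Popa \cite{BNP}. For the group, it is seen with outer actions of discrete groups on $M=N=R$, by Jones \cite{J}.

(3) For groups without a compact open subgroup, the natural extension of Theorem \ref{compact} would say that two actions which are not McDuff and have isomorphic invariants are stably conjugate. We do not know whether this is true.
\end{rema}

\end{document}
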